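\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4}

\begin{document}

\title{Excluding approximate MOND in scalar-tensor theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I examine whether scalar-tensor theories of gravity can reproduce MOND
at least approximately. No symmetry is assumed, the scalar fields are
treated nonperturbatively, and their number and initial data are
arbitrary. It is proved that minimally coupled models with a nonnegative
target metric and a potential bounded from above cannot reproduce the
MOND force of all sources to within any fixed factor, even at one moment
of time. The obstruction lies in MOND itself. There are sources for
which the dynamical mass of a region exceeds that of a surrounding ball
by an arbitrarily large factor. I construct them for AQUAL, for QUMOND,
and for the bare point-mass law applied to isolated bodies. If the
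spatial curvature is also required to follow MOND, the null energy
condition alone gives the result. Weak lensing as predicted by QUMOND is
excluded in the same sense for every conformal coupling to matter. In
addition, the MOND-like terms previously found in geometric sigma models
are shown to be coordinate effects.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Rotation curves of galaxies remain flat far beyond the visible matter.
Modified Newtonian dynamics (MOND) describes this with one constant
$g_0$: far from a mass $M$, the acceleration is $\sqrt{GMg_0}/r$
\cite{Mil83,White}. Two field theories, known as AQUAL \cite{BM} and
QUMOND \cite{Mil10}, extend this law to arbitrary sources. Both are
nonrelativistic, and one would like to know if the scalar fields already
used in cosmology can stand behind them.

Vasili\'c studied this question in geometric sigma models. With one
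scalar field, he found a MOND-like force in a narrow interval of
distances, and showed numerically, in an example, that exact MOND is
rapidly lost in time \cite{V1}. With four scalar fields, he reported a
MOND term over a wide range of distances \cite{V2}. Both analyses are
linear and spherically symmetric. They leave open what strongly excited
scalar fields can do. They also leave open approximate MOND, which is
all that observations ask for.

Several other obstructions are known. Static spherical scalar halos
without Noether charges need negative energy \cite{DG}, but time
dependent fields escape this argument. A conformal coupling does not
deflect light by itself \cite{BS}, but the energy of the scalar fields
does \cite{BEF}. A related lensing problem affects purely metric
theories \cite{SW}. Closest to the present work is Milgrom's discovery
that the dark matter needed to imitate AQUAL has negative density in
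some places \cite{Mil86}. Such regions have been mapped in QUMOND
\cite{Oria}, and they bear on the stability of relativistic MOND
\cite{Fla}. They rule out an {\it exact} imitation by positive matter.
They do not tell us how large the error must be, and a positive halo
might still follow MOND to within ten percent, or a factor of two. I
know of no earlier result that excludes every such approximation.

The main result of this paper is that the error is unbounded. For every
$K$, I construct a source whose MOND force is missed by more than a
factor $K$ in every solution of every minimally coupled model with a
nonnegative target metric and a given upper bound on the potential. It
is enough to assume the point-mass law for isolated bodies. The bound on
the potential can be dropped if both metric potentials are required to
follow MOND. A similar statement about lensing covers conformally
coupled theories. A second, more elementary result concerns the point
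source, and allows any signature of the target metric. It shows that
weakly excited scalars, such as those of Refs.\ \cite{V1,V2}, have no
MOND regime on galactic scales at any time.

The sources are obtained by corrugating a shell on a sequence of ever
smaller scales. This idea comes from Wolff's work on harmonic measure
\cite{Wolff}, which was extended to the $p$-Laplace equation in Ref.\
\cite{LNV}. In the plane, the growth I need is familiar from integral
means of conformal maps \cite{Pom}. The new ingredients are the link to
MOND, and the proof of growth for the integral that arises in AQUAL,
where the effect first appears at third order.

The models are defined in Sec.\ \ref{Sec2}, and the inequalities they
obey are derived in Sec.\ \ref{Sec3}. Sec.\ \ref{Sec4} treats the point
source. The corrugated shells are constructed in Sec.\ \ref{Sec5}, and
used in Sec.\ \ref{Sec6} to prove the main result. Its scope is
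discussed in Sec.\ \ref{Sec7}.

I use the signature $(-,+,+,+)$ and set $c=1$. Greek indices refer to
spacetime, $a,b$ to space, and $i,j$ to scalar fields. A comma denotes
partial differentiation, and a hat marks components in an orthonormal
frame.

\section{Model}\label{Sec2}

I consider the action
\begin{equation}\label{act}
I=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\left[R-
F_{ij}(\phi)\phi^i_{,\mu}\phi^{j,\mu}-V(\phi)\right]+I_m\,,
\end{equation}
with $\kappa=8\pi G$ and any number of scalar fields. Unless stated
otherwise, matter is minimally coupled. Its stress-energy tensor
$T_{\mu\nu}$ is assumed to obey the strong energy condition. Variation
of the metric gives
\begin{equation}\label{ein}
R_{\mu\nu}={\cal G}_{\mu\nu}+\frac12Vg_{\mu\nu}+
\kappa\Big(T_{\mu\nu}-\frac12Tg_{\mu\nu}\Big),\qquad
{\cal G}_{\mu\nu}\equiv F_{ij}\phi^i_{,\mu}\phi^j_{,\nu}\,.
\end{equation}
A model will be called {\it positive} if $F_{ij}$ is positive
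semidefinite, so that no scalar has a kinetic term of the wrong sign. In
a positive model, every unit timelike vector $n^\mu$ and every null
vector $\ell^\mu$ satisfy
\begin{subequations}
\begin{eqnarray}
R_{\mu\nu}n^\mu n^\nu&\ge&-V/2\,,\label{tcc}\\
R_{\mu\nu}\ell^\mu\ell^\nu&\ge&0\,.\label{nec}
\end{eqnarray}
\end{subequations}
The null energy condition (\ref{nec}) does not involve the potential. It
remains true if matter couples to a conformally rescaled metric, or if
other fields obeying this condition are added.

The geometric sigma models of Refs.\ \cite{V1,V2} are the special case
\begin{equation}\label{geo}
F_{00}=W-2\dot H,\quad F_{0a}=0,\quad F_{ab}=-a^2W\delta_{ab},\quad
V=2\big(W+\dot H+3H^2\big).
\end{equation}
Here, the scale factor $a$, the Hubble parameter $H=\dot a/a$ and the
free function $W$ are evaluated at $\phi^0$. The vacuum is
$\phi^i=x^i$, and $W=0$ leaves one scalar field. These models are
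positive when $2\dot H\le W\le0$, in which case $V\le6H^2$.

\section{Field equations}\label{Sec3}

Let me first define the quantities to be compared with MOND. Take a
spacelike foliation with unit normal $n^\mu$, lapse $N$, spatial
covariant derivative $D_a$ and spatial curvature scalar ${\cal R}$.
Observers moving along $n^\mu$ have expansion $\theta$ and shear
$\sigma_{ab}$, and they measure the gravitational acceleration
$-D_a\ln N$. For a region $D$ of one slice, I define
\begin{equation}\label{masses}
M_d(D)\equiv\frac{1}{4\pi G}\oint_{\partial D}D_aN\,dA^a,\qquad
M_s(D)\equiv\frac{1}{16\pi G}\int_DN{\cal R}\,d{\cal V}\,.
\end{equation}
In the weak field metric
$ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\vec x^{\,2}$, these are the fluxes of
$\nabla\Phi$ and $\nabla\Psi$, divided by $4\pi G$. Thus, $M_d$ is the
dynamical mass, and standard lensing, $\Psi=\Phi$, implies $M_s=M_d$.

The Raychaudhuri and Gauss equations \cite{Wald} read
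\begin{eqnarray}
D^2N&=&N\Big(R_{\mu\nu}n^\mu n^\nu+\frac13\theta^2+
\sigma_{ab}\sigma^{ab}+n^\mu\theta_{,\mu}\Big),\label{ray}\\
\frac12{\cal R}&=&R_{\mu\nu}n^\mu n^\nu+\frac12R-\frac13\theta^2+
\frac12\sigma_{ab}\sigma^{ab}.\nonumber
\end{eqnarray}
With an orthonormal triad $e_a$ and the six null vectors
$\ell=n\pm e_a$, they combine into
\begin{equation}\label{sum}
D^2N+\frac12N{\cal R}=N\Big(\frac14\sum_\ell R_{\mu\nu}\ell^\mu\ell^\nu
+\frac32\sigma_{ab}\sigma^{ab}+n^\mu\theta_{,\mu}\Big).
\end{equation}

Freely falling observers measure no force, so a comparison with MOND
needs observers that do not fall. I fix a constant $\omega$, and call a
frame {\it admissible} in a coordinate ball $B$ of radius $R_B$ if
\begin{equation}\label{adm}
n^\mu\theta_{,\mu}\ge-\omega^2,\qquad N\le2,\qquad
{\cal V}(B)\le\frac{8\pi}{3}R_B^3\,.
\end{equation}
The last two conditions hold in any weak field. The first holds with
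$\omega=0$ for static observers and for maximal slices. On cosmological
slices of constant mean curvature, it holds with $\omega^2$ of order
$|\dot H|$. The value of $\omega$ will not matter.

Now, let $D\subset B$ and $V_0\ge0$. Integration of Eqs.\ (\ref{ray})
and (\ref{sum}) over $B\setminus D$ gives
\begin{equation}\label{mono}
M(D)\le M(B)+\frac{\Omega R_B^3}{G}\,,\qquad
\Omega\equiv\frac23V_0+\frac43\omega^2,
\end{equation}
in two cases:
\begin{itemize}
\item[(a)] $M=M_d$, if Eq.\ (\ref{tcc}) holds and $V\le V_0$ in $B$;
\item[(b)] $M=(M_d+2M_s)/3$, if Eq.\ (\ref{nec}) holds.
\end{itemize}
No approximation has been made. The inequality holds on every admissible
slice, and therefore also for time averages.

Lensing obeys a similar inequality. Consider an isolated lens, to first
order in the perturbation of the flat metric but with arbitrary scalar
fields. Rays parallel to the $z$ axis change direction by
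$-\vec\alpha(x,y)$, and the null Raychaudhuri equation gives
$\nabla\cdot\vec\alpha=\int R_{\mu\nu}\ell^\mu\ell^\nu dz$, with
$\ell^\mu=(1,0,0,1)$. The lensing mass of an aperture is the flux
\begin{equation}\label{lens}
M_l(D)\equiv\frac{1}{8\pi G}\oint_{\partial D}
\vec\alpha\cdot\vec n\,ds\,.
\end{equation}
By Eq.\ (\ref{nec}), $M_l(D)\le M_l(B)$ whenever $D\subset B$. Light
rays are conformally invariant, so this holds for every conformal
coupling to matter.

\section{Point source}\label{Sec4}

Before turning to general sources, let me settle the spherical case. In
this section, $F_{ij}$ has any signature. Outside the source and any
horizon, the metric is
$$
ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-2m/r}
+r^2\big(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2\big),
$$
where $\Phi$ and $m$ depend on $t$ and the areal radius $r$. The
geodesic equation shows that a particle with
$dr/dt=d^2r/dt^2=0$ has the speed $v^2=r\Phi'$. I define
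${\cal M}\equiv(r-2m)v^2$, which is $G$ times the mass inferred from the
rotation curve. Two of the Einstein equations are
\begin{equation}\label{sph}
m'=\frac12r^2\rho\,,\qquad{\cal M}=m+\frac12r^3p_r\,,
\end{equation}
where
\begin{equation}\label{rhop}
\left.\begin{array}{c}\rho\\p_r\end{array}\right\}=
\frac12\big({\cal G}_{\hat t\hat t}+{\cal G}_{\hat r\hat r}\big)
\pm\Big({\cal G}_{\hat\vartheta\hat\vartheta}+\frac12V\Big).
\end{equation}
MOND requires ${\cal M}$ to grow as $v_M^2r$, with $v_M^4=GMg_0$.

Consider first the models (\ref{geo}). Suppose that the derivatives of
the scalars along each of the four frame vectors $e$ satisfy
$|e^\mu\phi^0_{,\mu}|\le A$ and $a|e^\mu\vec\phi_{,\mu}|\le A$. Then,
each diagonal component of ${\cal G}$ is bounded by
$2A^2(|W|+|\dot H|)$. For any constant $H_*$, it follows that
$|\rho-3H_*^2|$ and $|p_r+3H_*^2|$ do not exceed
$$
E\equiv\sup\Big[(4A^2+1)\big(|W|+|\dot H|\big)+3|H^2-H_*^2|\Big],
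$$
the supremum being taken over $r_1\le r\le r_2$. Integration of Eq.\
(\ref{sph}) yields
\begin{equation}\label{weak}
\big|{\cal M}(r_2)-{\cal M}(r_1)+H_*^2(r_2^3-r_1^3)\big|\le E\,r_2^3\,.
\end{equation}
As an illustration, take $A=2$, $|W|,|\dot H|\le H^2$ and
$H\le70$ km/s/Mpc. Between $10$ and $20$ kpc, the growth allowed by Eq.\
(\ref{weak}) is less than $0.5\%$ of that needed for $v_M=200$ km/s.

Refs.\ \cite{V1,V2} assume small metric perturbations in the gauge
$\phi^i=x^i$, and nonrelativistic velocities. This means $A\approx1$.
Hence, {\it these solutions have no MOND regime on galactic scales, even
at one moment of time}. The MOND-like terms found there are
accelerations relative to coordinates tied to the scalars, and these
coordinates do not stay at a fixed distance from the source. In the
example of Sec.\ V of Ref.\ \cite{V1}, $H$ differs from a constant by a
term of order $e^{-y}$, with $y\approx10^{10}$. Eq.\ (\ref{weak}) then
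gives the Schwarzschild--de Sitter rotation curve, also inside the
reported MOND interval.

Next, let the scalars be arbitrarily strong functions of $t$ and $r$.
Then, ${\cal G}_{\hat\vartheta\hat\vartheta}=0$ and $p_r=\rho-V$, so
that
\begin{equation}\label{rm}
(rm)'={\cal M}+\frac12r^3V\,.
\end{equation}
In a weak field, $m=r^2\Psi'$, and standard lensing requires
$m={\cal M}$. Suppose that $V\le V_0$, and that both $m$ and ${\cal M}$
are within a fraction $\delta$ of $v_M^2r$ for $r_1\le r\le r_2$.
Integration of Eq.\ (\ref{rm}) gives
$$
1-\delta\le\frac{1+\delta}{2}\Big(1+\frac{r_1^2}{r_2^2}\Big)+
\frac{V_0r_2^2}{8v_M^2}\,.
$$
For $r_1\ll r_2\ll v_M/\sqrt{V_0}$, this becomes $\delta\ge1/3$. Such
effects of pressure on lensing are known for static halos \cite{BK,FV}.
Eq.\ (\ref{rm}) shows that time dependence does not remove them.

The last argument gives only a finite discrepancy, and it fails for
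scalars that depend on the angles. The rest of the paper removes both
limitations for positive models.

\section{Corrugated shells}\label{Sec5}

Let $\Delta_pu\equiv\nabla\cdot(|\nabla u|^{p-2}\nabla u)$ in
$d$-dimensional Euclidean space. I need the three cases
$(d,p)=(3,2)$, $(3,3)$ and $(2,2)$. By a {\it shell}, I mean a smooth
hypersurface $\Sigma$ in the open unit ball, diffeomorphic to a sphere.
Its potential $u$ solves $\Delta_pu=0$ between $\Sigma$ and the sphere
$r=2$, with $u=0$ on the former and $u=1$ on the latter.

The following standard facts will be used. The potential exists, is
unique, and is positive in the interior of its domain \cite{Lind}. It is
$C^1$ up to the boundary \cite{Lieb}, and $s\equiv|\nabla u|$ does not
vanish on $\Sigma$ \cite{Tolk}. Finally, the comparison principle holds
\cite{Lind}: if $\Delta_pb\ge0=\Delta_pu$ in a bounded domain, and
$b\le u$ on its boundary, then $b\le u$ inside.

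The surface density of the shell is proportional to $s^{p-1}$, and the
MOND force to its square root. The relevant quantity is therefore
\begin{equation}\label{J}
J(\Sigma)\equiv\oint_\Sigma s^{(p-1)/2}\,dA\,.
\end{equation}
I shall prove that $J$ is unbounded.

\subsection{Periodic solutions}\label{Sec5a}

Use coordinates $(y,z)$, with $y\in\mathbb R^{d-1}$. A {\it corrugation}
is a smooth periodic function $h(y)$, together with a smooth solution
$w$ of $\Delta_pw=0$ in $z\ge h(y)$ that has the same periods. I require
$w=0$ on the boundary, $w>0$ above it, $\nabla w\ne0$, and
$|w-z|\le C_w$ for some constant $C_w$. The {\it gain} is the average
over one period
\begin{equation}\label{gain}
\Gamma\equiv\langle\gamma\rangle\,,\qquad
\gamma(y)\equiv|\nabla w|^{(p-1)/2}\Big|_{z=h}\sqrt{1+|\nabla h|^2}\,.
\end{equation}
A flat boundary has $\Gamma=1$. I need a corrugation with $\Gamma>1$.

For $p=2$, define $w(y_1,z)$ by the conformal map
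$$
y_1+iz=f(\xi+iw)\,,\qquad f(\zeta)\equiv i\ln\cos(\zeta+iq)\,,\qquad q>0\,.
$$
The derivative $f'=-i\tan(\zeta+iq)$ has positive real part for $w\ge0$.
Thus, $f$ is one-to-one, and maps horizontal lines to graphs. One has
$f(\zeta+\pi)=f(\zeta)+\pi$ and
$z=\frac12\ln[\cos^2\xi+\sinh^2(w+q)]$, so that $w-z$ is bounded. On the
boundary, $|\nabla w|=1/|f'|$, and the line element is $|f'|d\xi$.
Therefore,
\begin{equation}\label{G2}
\Gamma=\frac1\pi\int_0^\pi|\tan(\xi+iq)|^{1/2}d\xi\ \longrightarrow\
\frac1\pi\int_0^\pi|\tan\xi|^{1/2}d\xi=\sqrt2
\end{equation}
as $q\to0$. The limiting boundary is a comb of parallel plates.

For $p=d=3$, I describe the level surfaces of $w$ as graphs
$z=Z(y,w)$. Below, $\nabla Z$ and $\Delta Z$ involve $y$ only, and
$S\equiv\sqrt{1+|\nabla Z|^2}$. Since $|\nabla w|=S/Z_{,w}$, the
equation $\Delta_3w=0$ is the Euler--Lagrange equation of
$\int S^3Z_{,w}^{-2}\,d^2y\,dw$,
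\begin{equation}\label{hodo}
-2\big(S^3Z_{,w}^{-3}\big)_{,w}+
3\nabla\cdot\big(SZ_{,w}^{-2}\nabla Z\big)=0\,.
\end{equation}
I choose the hexagonal pattern
$$
h=qh_0\,,\qquad h_0\equiv-\sum_{j=1}^3\cos(\vec k_j\cdot y)\,,
$$
where the unit vectors $\vec k_j$ sum to zero. It satisfies
$\Delta h_0=-h_0$ and $\langle h_0^3\rangle=-3/2$, and no nonconstant
mode with these periods has wave number below one.

Put $Z=w+\zeta$, where $\zeta$ is a constant plus $e^{-w/2}$ times a
periodic function with finite $C^{2,\alpha}$ norm. The left-hand side of
Eq.\ (\ref{hodo}) depends only on derivatives of $\zeta$. Near
$\zeta=0$, it is a smooth map into $e^{-w/2}C^\alpha$, with
linearization $3(2\zeta_{,ww}+\Delta\zeta)$. The Dirichlet problem for
this linear operator is uniquely solvable in these spaces. Indeed, the
mean over $y$ is integrated twice from infinity, and the constant fixes
its boundary value. All other modes have decay rates of at least
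$1/\sqrt2>1/2$, and Schauder estimates supply the H\"older bounds. For
small $q$, the implicit function theorem thus gives an exact solution
\begin{equation}\label{Z}
Z=w+q\,e^{-w/\sqrt2}h_0+O(q^2)\,,
\end{equation}
with the remainder measured in the above norm. It has $Z_{,w}>0$, and
defines a corrugation.

The gain can be found without calculating the remainder. Let
${\cal H}=-\nabla\cdot(\nabla Z/S)$ be the mean curvature of a level
surface, and $\partial_n$ the normal derivative. The equation
$\Delta_3w=0$ reads $\nabla^2w+\partial_n^2w=0$, while
$\nabla^2w=\partial_n^2w+{\cal H}|\nabla w|$ holds identically. Hence,
$2\nabla^2w={\cal H}|\nabla w|$. Integrate this over one period of the
domain. The mean flux of $\nabla w$ through a level surface is $\Gamma$
at $w=0$, and tends to one as $w\to\infty$. By the coarea formula and an
integration by parts in $y$,
\begin{equation}\label{id}
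\Gamma=1-\frac12\int_0^\infty\langle{\cal H}S\rangle\,dw
=1+\frac12\int_0^\infty\langle\Delta Z\,\ln S\rangle\,dw\,.
\end{equation}
The last integrand is cubic in $q$. Using Eq.\ (\ref{Z}) and
$\langle h_0|\nabla h_0|^2\rangle=\frac12\langle h_0^3\rangle=-\frac34$,
one finds
\begin{equation}\label{G3}
\Gamma=1+\frac{3q^3}{16}\int_0^\infty e^{-3w/\sqrt2}dw+O(q^4)
=1+\frac{\sqrt2}{16}\,q^3+O(q^4)\,.
\end{equation}
This exceeds one for small $q>0$. Note that the integrand of Eq.\
(\ref{id}) vanishes if $Z$ depends on only one component of $y$. In
AQUAL, parallel ridges give no gain, and the hexagonal pattern of pits
is used for this reason.

\subsection{Iteration}\label{Sec5b}

Fix a corrugation with $\Gamma>1$, a shell $\Sigma$ with potential $u$,
and a number $0<\lambda<1$. I shall construct a new shell $\Sigma'$ with
\begin{equation}\label{step}
J(\Sigma')\ge\lambda^5\,\Gamma\,J(\Sigma)\,.
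\end{equation}
Define the constants
$$
C_0\equiv\max|\nabla u|\,\max|h|\,,\qquad
C_1\equiv C_w+1+C_0/\min s\,.
$$

In the first step, I construct a barrier. Choose $T$ so large that
$T-C_1\ge\sqrt\lambda\,T$, and define $\tau>0$ by
$\lambda(1+\tau T)=\sqrt\lambda$. For any $y_0$, consider
$$
b\equiv\lambda\big(w+\tau w^2\big)-\frac{2T}{L^2}\,|y-y_0|^2
$$
in the cell $U$ given by $0<w<T$ and $|y-y_0|<L$. The first term obeys
$$
\Delta_p\big[\lambda(w+\tau w^2)\big]=
2\tau(p-1)\lambda^{p-1}(1+2\tau w)^{p-2}|\nabla w|^p,
$$
which has a positive lower bound for $0\le w\le T$. The first and second
derivatives of the second term tend uniformly to zero as $L\to\infty$. I
fix $L$ so large that $\Delta_pb$ and $|\nabla b|$ have positive lower
bounds in $U$, independent of $y_0$. There is then an $\varepsilon>0$
such that $\Delta_pb>0$ also holds for every Riemannian metric within
$\varepsilon$ of the Euclidean one in the $C^1$ norm. Moreover,
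$b\le\sqrt\lambda\,T$ on the top $w=T$ of the cell, and $b\le0$ on the
rest of its boundary. At the point $P=(y_0,h(y_0))$, one has $b=0$ and
$\nabla b=\lambda\nabla w$.

In the second step, I corrugate the shell. Choose finitely many disjoint
patches of $\Sigma$, with coordinates $x_\parallel$ in which the induced
metric is within $\varepsilon/2$ of the Euclidean one. Choose them so
that a compact subset $O$ of their union, with piecewise smooth
boundary, carries at least the fraction $\lambda$ of the integral
(\ref{J}). Let $\chi$ be a smooth function supported in the patches,
with $0\le\chi\le1$ and $\chi=1$ near $O$. With $x_\perp$ the outward
distance from $\Sigma$, define $\Sigma^{(k)}$ by
$$
x_\perp=\frac1k\,\chi(x_\parallel)\,h(kx_\parallel)\,.
$$
For large $k$, this is a shell. Denote its potential by $u_k$. Where
$\Sigma^{(k)}$ lies outside $\Sigma$, one has $u\le C_0/k$. Comparison
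in the common domain of $u$ and $u_k$ therefore gives
\begin{equation}\label{low}
u_k\ge u-C_0/k\,.
\end{equation}

In the third step, I estimate the gradient on the new shell. Take
$x_0\in O$, and use the coordinates $y=kx_\parallel$, $z=kx_\perp$, with
$y_0$ corresponding to $x_0$. Near this point, $\Sigma^{(k)}$ is exactly
$z=h(y)$. For large $k$, the rescaled metric on $U$ is within
$\varepsilon$ of the Euclidean one in the $C^1$ norm. The function
$v\equiv ku_k/s(x_0)$ is nonnegative, and solves $\Delta_pv=0$ in this
metric. On the top of the cell, $z\ge T-C_w>0$, and
$ku/s(x_0)=z+o(1)$ uniformly in $x_0$, because $u$ is $C^1$. Eq.\
(\ref{low}) then implies
$$
v\ge T-C_1\ge\sqrt\lambda\,T\ge b
$$
there. On the rest of the boundary, $v\ge0\ge b$. Thus, $v\ge b$ in $U$.
Both functions vanish at $P$, so that $|\nabla v|\ge|\nabla b|$ at this
point.

I may assume $\varepsilon$ so small that the metric changes lengths of
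gradients, and ratios of area elements, by factors no smaller than
$\lambda$. Then, $|\nabla u_k|\ge\lambda^2s\,|\nabla w|$ on the part of
$\Sigma^{(k)}$ above $O$. As $(p-1)/2\le1$, it follows that
$$
J(\Sigma^{(k)})\ge\lambda^3\int_Os^{(p-1)/2}\,
\gamma(kx_\parallel)\,dA\,.
$$
For $k\to\infty$, the periodic factor may be replaced by its mean, and
the right-hand side tends to a limit of at least
$\lambda^4\Gamma J(\Sigma)$. This proves Eq.\ (\ref{step}), with
$\Sigma'=\Sigma^{(k)}$ and $k$ large.

The gain $\Gamma$ does not depend on the shell. One can therefore fix
$\lambda$ with $\lambda^5\Gamma>1$, and repeat the construction. Hence,
{\it in each of the three cases, there are smooth shells with
arbitrarily large $J$}. For $p=2$, each generation multiplies $J$ by a
factor that can be taken as close to $\sqrt2$ as one likes.

\section{Comparison with MOND}\label{Sec6}

I now construct sources, together with nested regions $D\subset B$, for
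which the ratio
\begin{equation}\label{Q}
Q\equiv\frac{M_{\rm MOND}(D)}{M_{\rm MOND}(B)}
\end{equation}
is arbitrarily large. Here, $M_{\rm MOND}$ is the inward flux of the
MOND acceleration, divided by $4\pi G$. Only the low acceleration limit
of MOND is used. In this limit, $Q$ is unchanged if all lengths, or all
masses, are rescaled. I can thus work in convenient units, and fix the
scales at the end.

\subsection{Shells}\label{Sec6a}

The two field theories are \cite{BM,Mil10}
\begin{eqnarray*}
\mbox{AQUAL:}&&\Delta_3\Phi=4\pi Gg_0\,\rho_m\,,\\
\mbox{QUMOND:}&&\nabla^2\Phi=\sqrt{g_0}\;\nabla\cdot
\big(|\nabla\Phi_N|^{-1/2}\nabla\Phi_N\big),\qquad
\nabla^2\Phi_N=4\pi G\rho_m\,.
\end{eqnarray*}
Take a shell with potential $u$. Let $u_0$ be the radial solution that
vanishes at $r=1$ and equals one at $r=2$. It is $2(1-1/r)$ for
$(d,p)=(3,2)$, and $\log_2r$ in the other two cases. Comparison gives
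$u\ge u_0$ for $1\le r\le2$, so that
$0\le\partial_ru\le\partial_ru_0$ at $r=2$. Extend $u$ by zero inside
$\Sigma$, and by $u_0$ to $r>2$. Then, $\Delta_pu$ is a nonnegative
surface density, carried by $\Sigma$ and by the sphere $r=2$.

For AQUAL, I take $p=3$ and $\Phi\propto u$. For QUMOND, I take $p=2$
and $\Phi_N\propto u$. In either case, the flux of $\nabla\Phi$ through
a closed surface is a fixed multiple of the flux of
$|\nabla u|^{(p-3)/2}\nabla u$. Let $B$ be the ball of radius $3$, and
$D$ the region $u<u_*$. The flux through $\partial B$ is $12\pi/\ln2$ or
$12\sqrt2\,\pi$, respectively. The flux through $\partial D$ tends to
$J$ as $u_*\to0$. Therefore, $Q>J/55$ for small $u_*$.

\subsection{Isolated bodies}\label{Sec6b}

One can also do without a field theory. Fix $0<\eta<1$, as small as one
likes. I shall say that a sphere of radius $r$ about a body of mass $m$
is {\it isolated} if the Newtonian field of all other bodies is at most
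$\eta Gm/r^2$ on it. A sphere about the whole system is also called
isolated if the system lies within $\eta r$ of its center, and $m$ is
then the total mass. The {\it point-mass law} assigns
\begin{equation}\label{pm}
M_{\rm MOND}=r\sqrt{mg_0/G}
\end{equation}
to isolated spheres, and makes no other prediction.

Set $G=1$ and $(d,p)=(3,2)$. Let $\tilde u$ be the harmonic function
outside $\Sigma$ that vanishes on $\Sigma$ and tends to one at infinity.
It is the Newtonian potential of the surface density
$\sigma=|\nabla\tilde u|/4\pi$. Comparison gives $\tilde u\ge1-1/r$ for
$r\ge1$, and hence $\tilde u\ge u/2$ for $r\le2$. The total mass is thus
at most one, and
\begin{equation}\label{sq}
\oint_\Sigma\sqrt\sigma\,dA\ge J/\sqrt{8\pi}\,.
\end{equation}

Choose a maximal set of points $x_i\in\Sigma$ with mutual distances
$d_{ij}\ge2\delta$, and let $\Sigma_i$ be the part of $\Sigma$ nearest
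to $x_i$. It lies within $2\delta$ of $x_i$, and for small $\delta$ its
area is between $3\delta^2$ and $13\delta^2$. Collect the mass $m_i$ of
$\Sigma_i$ into a small spherical body at $x_i$.

Let me estimate the field of the other bodies at a point $x$ with
$|x-x_i|\le\delta/2$. Below, $C$ denotes numerical constants that do not
depend on the shell, and $\delta$ is small enough for the given shell. I
compare with the field of the continuous layer at the point $x_i^+$,
which lies at height $\delta$ above $x_i$. That field has magnitude
$4\pi\sigma(x_i)+o(1)$, and the contribution of $\Sigma_i$ to it is at
most $m_i/\delta^2\le C\sigma(x_i)$. For $j\ne i$ and $x'\in\Sigma_j$,
the vectors $x-x_j$ and $x_i^+-x'$ have lengths of at least $d_{ij}/4$,
and differ by at most $4\delta$. The remaining difference of the two
fields is therefore bounded by
$$
C\delta\sum_{j\ne i}\frac{m_j}{d_{ij}^3}\,.
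$$
Fix a distance $d_0$ within which $\Sigma$ is nearly flat and $\sigma$
varies by less than a factor of two. For $d_{ij}\le d_0$, one has
$m_j\le C\sigma(x_i)\delta^2$. The number of points within a distance
$l\le d_0$ is at most $Cl^2/\delta^2$, so that
$\sum d_{ij}^{-3}\le C\delta^{-3}$. These terms contribute at most
$C\sigma(x_i)$. The others contribute at most $C\delta/d_0^3$, which
tends to zero. Altogether, the field of the other bodies is at most
$C_2m_i/\delta^2$, with a numerical constant $C_2\ge4$.

The balls of radius $r_i=\delta\sqrt{\eta/C_2}$ about the bodies are
thus disjoint, and their boundaries are isolated. Let $D$ be their
union, and $B$ the ball of radius $2/\eta$. The Schwarz inequality gives
$\int_{\Sigma_i}\sqrt\sigma\,dA\le\delta\sqrt{13\,m_i}$. With Eqs.\
(\ref{pm}) and (\ref{sq}), one obtains
$$
Q\ge\frac\eta2\sum_ir_i\sqrt{m_i}\ge
\frac{\eta^{3/2}}{2\sqrt{104\pi C_2}}\;J\,.
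$$
For every fixed $\eta$, this is unbounded.

\subsection{Light deflection}\label{Sec6c}

Standard MOND lensing means $\vec\alpha=2\int\nabla_\perp\Phi\,dz$. The
lensing mass (\ref{lens}) is then proportional to the flux of
$\nabla\Phi$ through the infinite cylinder over the aperture. In QUMOND,
this is a fixed multiple of the flux of
$|\nabla\Phi_N|^{-1/2}\nabla\Phi_N$, because the end caps do not
contribute.

Let $u(x,y)$ be the extended potential of a planar shell, with
$(d,p)=(2,2)$. In three dimensions, define
$$
\Phi_N\equiv\left\{\begin{array}{ll}
\max\{u,\;10-30/r\}\,,\ \ &r\le6\,,\\
10-30/r\,,&r\ge6\,.\end{array}\right.
$$
The second entry of the maximum is the larger one near $r=6$, since
$u\le\log_26<5$. A maximum of subharmonic functions is subharmonic, so
$\Phi_N$ is the potential of a nonnegative, compactly supported source.

Let the aperture $B$ be the disc of radius $6$. The flux through its
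cylinder is $12\pi^2\sqrt{30}$. Let $D$ be the aperture $u<u_*$, with
$u_*$ so small that $D$ lies in the unit disc. On its cylinder,
$\Phi_N=u$ for $r<r_*\equiv30/(10-u_*)$, and $\Phi_N=10-30/r$ for
$r>r_*$. The first part has positive flux density and includes
$|z|\le\sqrt8$. It contributes at least
$2\sqrt8\oint_{\partial D}|\nabla u|^{1/2}ds$, which exceeds $5J$ for
small $u_*$. The second part contributes the flux of the field that
equals $\sqrt{30}\,\vec r/r^2$ for $r>r_*$ and vanishes for $r<r_*$.
This field has nonnegative divergence, so its flux is nonnegative. The
ratio of lensing masses is therefore
$Q>5J/(12\pi^2\sqrt{30})$, which is again unbounded.

\subsection{Result}\label{Sec6d}

Let $K\ge1$, $V_0\ge0$ and $\omega$ be given. Choose one of the sources
of Secs.\ \ref{Sec6a} and \ref{Sec6b}, with $Q>K(K+1)$. Its two scales
are still free. I take them to be the radius $R_B$ and the MOND
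acceleration $g_*$ on $\partial B$, so that
$M_{\rm MOND}(B)=g_*R_B^2/G$. First, choose $g_*$ so small that all
accelerations are far below $g_0$. Then, choose $R_B$ so that
$\Omega R_B<g_*$. If $M(B)\le KM_{\rm MOND}(B)$, Eq.\ (\ref{mono}) gives
$$
M(D)\le(K+1)\,M_{\rm MOND}(B)<\frac1K\,M_{\rm MOND}(D)\,.
$$
For lensing, the same conclusion follows from $M_l(D)\le M_l(B)$, with
$Q>K^2$. This proves the main result.

{\it Let MOND mean AQUAL, QUMOND, or the point-mass law with any $\eta$.
For every $K$, $V_0$ and $\omega$, there is a source in the low
acceleration regime, with regions $D\subset B$, such that}
\begin{equation}\label{main}
M(D)\ge\frac1K\,M_{\rm MOND}(D)\qquad\mbox{\it and}\qquad
M(B)\le K\,M_{\rm MOND}(B)
\end{equation}
{\it do not both hold on any admissible slice of any solution, in the
following cases:}
\begin{itemize}
\item[(a)] {\it $M=M_d$, and the model is positive, with $V\le V_0$;}
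\item[(b)] {\it $M=(M_d+2M_s)/3$, and the null energy condition holds.}
\end{itemize}
{\it For QUMOND, there is also a lens for which Eq.\ (\ref{main}) fails
for the weak lensing masses, in every theory that obeys Eq.\ (\ref{nec})
and couples conformally to matter.}

Case (a) includes all positive geometric sigma models with bounded $H$,
with one or four scalar fields. Case (b) includes all positive models,
whatever their potential. It shows that $M_d$ and $M_s$ cannot both stay
within a factor $K$ of MOND. The source does not depend on the model, so
adding fields or tuning initial data cannot help.

\section{Concluding remarks}\label{Sec7}

Positive energy makes enclosed mass grow with the enclosing region. I
have shown that MOND violates this property by arbitrarily large
factors, and that the violation already follows from the point-mass law.
Consequently, the negative densities of Ref.\ \cite{Mil86} cannot be
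removed by a bounded correction of the force. To imitate MOND, the
region $B\setminus D$ must contain the mass $-(Q-1)M_{\rm MOND}(B)$,
whose magnitude can exceed any multiple of the total.

Positivity cannot be dropped. To see this, take four scalar fields with
$$
F_{ij}d\phi^id\phi^j=\beta\,d\tau^2-2(1-\psi)\,d\chi^2,\qquad
V=\beta e^{-2\chi}-\frac23g_0^2\psi^3.
$$
For a static metric and $\tau=t$, the scalar equations are solved by
$\chi=\ln N$, $\psi=|\nabla\chi|/g_0$ and
$\beta e^{-2\chi}=2\nabla_\mu[(1-\psi)\nabla^\mu\chi]$. With
nonrelativistic matter, Eq.\ (\ref{ray}) becomes
$\nabla_\mu(\psi\nabla^\mu\chi)=4\pi G\rho_m+g_0^2\psi^3/3$. In the weak
field approximation, the last term and the scalar stresses are
negligible, and one obtains AQUAL with $\Psi=\Phi$. This is the static
sector of the theory of Blanchet and Marsat \cite{BlM}, rewritten in the
form (\ref{act}). Its target metric is not positive, and I make no claim
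about its stability.

Finally, let me state what has not been proved. The sources used here
have structure on many scales, and do not resemble galaxies. The result
concerns MOND as a law valid for all sources. It does not exclude dark
matter that imitates MOND in the galaxies that actually form, or
versions of MOND with an additional length scale. For indefinite target
metrics, which include those of Ref.\ \cite{V2}, I have only the results
of Sec.\ \ref{Sec4}. For conformal couplings, only the lensing statement
applies, and it has been proved for QUMOND alone. Whether the lensing
masses of AQUAL have the same property remains open.

\begin{thebibliography}{99}

\bibitem{Mil83} M. Milgrom, Astrophys. J. {\bf 270}, 365 (1983).

\bibitem{White} F. Lelli {\it et al.}, ``The MOND research program: A
white paper on status and prospects,'' arXiv:2612.15663.

\bibitem{BM} J. Bekenstein and M. Milgrom, Astrophys. J. {\bf 286}, 7
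(1984).

\bibitem{Mil10} M. Milgrom, Mon. Not. R. Astron. Soc. {\bf 403}, 886
(2010).

\bibitem{V1} M. Vasili\'c, ``Searching for MOND in scalar-tensor
theories of gravity,'' arXiv:1803.01666.

\bibitem{V2} M. Vasili\'c, ``Gravitational acceleration in a class of
geometric sigma models,'' arXiv:1812.03480.

\bibitem{DG} A. Diez-Tejedor and A. X. Gonzalez-Morales, ``No-go theorem
for static scalar field dark matter halos with no Noether charges,''
arXiv:1306.4400.

\bibitem{BS} J. D. Bekenstein and R. H. Sanders, Astrophys. J.
{\bf 429}, 480 (1994).

\bibitem{BEF} J.-P. Bruneton and G. Esposito-Far\`ese, Phys. Rev. D
{\bf 76}, 124012 (2007).

\bibitem{SW} M. E. Soussa and R. P. Woodard, Phys. Lett. B {\bf 578},
253 (2004).

\bibitem{Mil86} M. Milgrom, Astrophys. J. {\bf 306}, 9 (1986).

\bibitem{Oria} P.-A. Oria {\it et al.}, ``The phantom dark matter halos
of the Local Volume in the context of modified Newtonian dynamics,''
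arXiv:2109.10160.

\bibitem{Fla} \'E. \'E. Flanagan, ``Khronometric theories of modified
Newtonian dynamics,'' arXiv:2302.14846.

\bibitem{Wolff} T. H. Wolff, ``Counterexamples with harmonic gradients
in $\mathbb R^3$,'' in {\it Essays on Fourier Analysis in Honor of Elias
M. Stein} (Princeton University Press, Princeton, 1995).

\bibitem{LNV} J. L. Lewis, K. Nystr\"om, and A. Vogel, J. Eur. Math.
Soc. {\bf 15}, 2197 (2013).

\bibitem{Pom} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}
(Springer, Berlin, 1992).

\bibitem{Wald} R. M. Wald, {\it General Relativity} (University of
Chicago Press, Chicago, 1984).

\bibitem{BK} S. Bharadwaj and S. Kar, Phys. Rev. D {\bf 68}, 023516
(2003).

\bibitem{FV} T. Faber and M. Visser, Mon. Not. R. Astron. Soc.
{\bf 372}, 136 (2006).

\bibitem{Lind} P. Lindqvist, {\it Notes on the Stationary $p$-Laplace
Equation} (Springer, Cham, 2019).

\bibitem{Lieb} G. M. Lieberman, Nonlinear Anal. {\bf 12}, 1203 (1988).

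\bibitem{Tolk} P. Tolksdorf, Commun. Partial Differ. Equations {\bf 8},
773 (1983).

\bibitem{BlM} L. Blanchet and S. Marsat, Phys. Rev. D {\bf 84}, 044056
(2011).

\end{thebibliography}

\end{document}
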